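\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}

\title{\textbf{Classification and instability of composite $Q$-balls in a deformed $O(2N)$ linear sigma model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a $U(1)^N$-invariant deformation of the sextic $O(2N)$ linear sigma model in (1+1) dimensions. For $N=2$, Alonso-Izquierdo and Garz\'on S\'anchez found a family of composite $Q$-balls and numerical evidence of its instability. For every $N$ we determine all $Q$-balls whose components share a frequency, and express them through Toda tau functions. A solution with $n$ components has $n$ position parameters, obeys energy and charge sum rules, and has Morse index $n(n+1)/2$. Generically it has at least $n-1$ growing modes. We prove that every composite solution is nonlinearly unstable, whether or not it has a growing mode, apart from a marginal case. That case is confined to a null set of profiles and to at most two frequencies for each of them.
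\end{abstract}

\section{Introduction}

A scalar field theory with a global $U(1)$ symmetry can support localized solutions whose phase turns uniformly in time. These $Q$-balls were studied by Friedberg, Lee and Sirlin \cite{FLS} and by Coleman \cite{Col}. The usual test of their stability asks whether they minimize the energy among nearby configurations of the same charge. With one complex field in (1+1) dimensions the profile follows from a quadrature, and many explicit examples are known \cite{Baz}. With several fields, exact solutions are scarce.

Alonso-Izquierdo and Garz\'on S\'anchez \cite{AG} found a sextic model with two complex fields whose profile equations separate in elliptic coordinates when the two frequencies agree. They obtained two single $Q$-balls and a one-parameter family of composite ones, along which the energy and the total charge are constant. For particular parameters they found numerically that the Hessian has three negative eigenvalues, and they inferred instability. A later paper \cite{ACG} treats kinks carrying $Q$-balls in a quartic model, with numerical simulations of their decay.

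Such a count shows that the energy is not minimized, but it does not decide the dynamics. The two-component solitons of the Manakov system also fail to minimize the energy, and they are spectrally stable \cite{LPS}. See \cite{PY} for other examples.

In this paper we extend the model of \cite{AG} to $N$ complex fields and obtain three results, all without numerical input.
\begin{enumerate}
\item We find all $Q$-balls with a common frequency, in closed form, together with their sum rules (Theorem \ref{class} and Proposition \ref{sum}).
\item We compute the kernel and the Morse index of the Hessian for all parameters (Theorem \ref{morse}). For two components the index is always three.
\item We prove that composite $Q$-balls are unstable under the full field equations, outside a marginal case (Theorem \ref{main}). In the model of \cite{AG}, every asymmetric member of the family is exponentially unstable. The symmetric member is unstable too, with at most two possible exceptional frequencies for each profile.
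\end{enumerate}
The cause of the instability is that the individual charges vary along the family, although their sum does not.

Several ingredients come from earlier work. Polynomial potentials that separate in elliptic coordinates, and their Lax pairs, are classical \cite{KBM,BD}. The tau function below is that of the Toda lattice solitons \cite{Toda}. Our classification follows the plan used by Guo, Luo and Wei \cite{GLW} for the cubic Schr\"odinger system: a Cauchy matrix formula, followed by uniqueness from the behavior at $-\infty$. In that system the mass of each component is constant along the family. Our count of growing modes adapts an idea of Grillakis and Jones \cite{Gri,Jon}. When there are no such modes, we follow Kozlov's construction of power-law motions in mechanics \cite{Koz,KF}, and carry it to the field equations with the Laplace transform, as in Borel summation \cite{Cos}. A different instability without growing modes is treated in \cite{CP}.

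Section 2 introduces the model. Section 3 contains the classification, the sum rules and the variation of the charges. Section 4 deals with stability, and Section 5 lists what remains open.

\section{The model}

Let $\Phi=(\phi_1,\dots,\phi_N)$ take values in $\mathbb C^N$, and put $\rho=|\Phi|^2$. We consider the action
\begin{equation}
\int d^2x\Big[\tfrac12\,\partial_\mu\overline\Phi\cdot\partial^\mu\Phi-U\Big],\qquad
U=\frac12\sum_{j=1}^N|\phi_j|^2\big[(c_j-\rho)^2+\nu\big],
\end{equation}
with real constants $\nu$ and $c_1>\dots>c_N$. The differences $c_j-c_k$ break $O(2N)$ to $U(1)^N$. The potential of \cite{AG} is the case
\[
N=2,\qquad c_1=\tfrac12a^2,\qquad c_2=\tfrac12a^2-\sigma^2,\qquad \nu=b^2-\tfrac14a^4 .
\]

Unless stated otherwise, a $Q$-ball is a solution $\Phi=e^{i\omega t}f(x)$ with $\omega>0$ and $0\ne f\in H^1(\R;\mathbb C^N)$. Since each $\phi_j$ can be conjugated separately, this also covers frequencies $\pm\omega$. The profile is a critical point of
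\[
\overline E[f]=\int\Big(\tfrac12|f'|^2+U-\tfrac12\omega^2\rho\Big)dx .
\]
That is,
\begin{equation}\label{ode}
f_j''=q(c_j)f_j,\qquad q(\mu)=\mu^2+\nu-\omega^2-2\mu\rho+3\rho^2-2r,\qquad r=\sum_kc_k|f_k|^2 .
\end{equation}
The Noether charges, the total charge and the energy are
\[
Q_j=\omega\int|f_j|^2dx,\qquad Q=\sum_jQ_j,\qquad E=\overline E+\omega Q .
\]

By (\ref{ode}), $f$ and $f'$ tend to zero at infinity. The Wronskian of $\operatorname{Re}f_j$ and $\operatorname{Im}f_j$ is constant, hence zero. So each component has a constant phase, and we take $f$ real. Components that vanish identically remain zero under the evolution. We discard them and label the others $1,\dots,n$, keeping $c_1>\dots>c_n$. The $Q$-ball is \emph{single} if $n=1$ and \emph{composite} if $n\ge2$.

\section{Families of $Q$-balls}

\subsection{Allowed frequencies and single $Q$-balls}

\begin{lemma}\label{range}
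For every $Q$-ball, $\omega^2>\nu$ and $c_n>\varepsilon:=\sqrt{\omega^2-\nu}$.
\end{lemma}

\begin{proof}
For $\mu<c_n$ define
\begin{gather*}
u=1+\sum_j\frac{f_j^2}{\mu-c_j},\qquad v=\sum_j\frac{f_jf_j'}{\mu-c_j},\\
w=\sum_j\frac{f_j'^2}{\mu-c_j}-\mu^2+\mu\rho-\rho^2+r+\omega^2-\nu .
\end{gather*}
Since $q(\mu)-q(c_j)=(\mu-c_j)(\mu+c_j-2\rho)$, equation (\ref{ode}) gives
\begin{equation}\label{lax}
u'=2v,\qquad v'=w+q(\mu)u,\qquad w'=2q(\mu)v .
\end{equation}
Thus $v^2-uw$ does not depend on $x$. Its value at infinity is
\begin{equation}\label{curve}
v^2-uw=\mu^2-(\omega^2-\nu).
\end{equation}
As $\mu$ increases from $-\infty$ to $c_n$, the minimum of $u$ over $x$ decreases from $1$ to $-\infty$. So for some $\mu_0<c_n$ this minimum is zero, and it is attained at a point $x_0$. There $u=v=0$ and $w=u''/2\ge0$. If $w$ vanished there too, the linear system (\ref{lax}) would give $u\equiv0$, which contradicts $u\to1$. Hence $w>0$. At $(\mu_0,x_0)$, equation (\ref{curve}) and its $\mu$-derivative read
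\[
\mu_0^2=\omega^2-\nu,\qquad 2\mu_0=-w\,\partial_\mu u>0 .\qedhere
\]
\end{proof}

We may therefore write
\[
c_j=\varepsilon\cosh\theta_j,\qquad\kappa_j=\varepsilon\sinh\theta_j,\qquad\theta_1>\dots>\theta_n>0 .
\]
If only the $j$-th component is present, a quadrature gives, up to sign and translation, the single $Q$-ball
\begin{equation}\label{single}
\frac{\kappa_j}{\sqrt{c_j+\varepsilon\cosh2\kappa_jx}},\qquad Q=\omega\theta_j,\qquad
E=E_j:=\tfrac12(c_j\kappa_j-\varepsilon^2\theta_j)+\omega^2\theta_j .
\end{equation}

\subsection{Composite $Q$-balls}

For $y\in\R^n$ put
\[
\xi_j=\kappa_j(x-y_j),\qquad
\eta_{jk}=\frac{\sinh\frac12(\theta_j-\theta_k)}{\sinh\frac12(\theta_j+\theta_k)},\qquad
X_j=\frac{e^{2\xi_j}}{\prod_{k\ne j}|\eta_{jk}|},
\]
and define
\[
\tau(X)=\sum_{J\subset\{1,\dots,n\}}\ \prod_{j\in J}X_j\prod_{\substack{j<k\\ j,k\in J}}\eta_{jk}^2,\qquad
\tau_\pm=\tau(e^{\pm\theta_1}X_1,\dots,e^{\pm\theta_n}X_n).
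\]

\begin{theorem}\label{class}
Let $\omega^2>\nu$ and $c_n>\varepsilon$. For every $y\in\R^n$,
\begin{equation}\label{sol}
f_j(x;y)=\kappa_j\sqrt{\frac{2X_j}{\varepsilon}}\;\frac{\tau(\eta_{j1}X_1,\dots,\eta_{jn}X_n)}{\sqrt{\tau_+\tau_-}},\qquad j=1,\dots,n,
\end{equation}
is a $Q$-ball profile, and
\begin{equation}\label{dens}
f_j^2=\tfrac12\,\partial_{y_j}\log(\tau_-/\tau_+).
\end{equation}
Up to a constant phase in each component, every $Q$-ball profile has the form (\ref{sol}), with a unique $y$.
\end{theorem}

\begin{proof}
\emph{Matrix form.} Let $z_j=e^{-\theta_j}$, and let $C,K,Z$ be the diagonal matrices with entries $c_j,\kappa_j,z_j$. Set
\[
e_j=\sqrt{2X_j\sinh\theta_j},\qquad d=\tfrac12(C+K)e,\qquad \Gamma_{jk}=\frac{e_je_k}{1-z_jz_k}.
\]
The matrix $\Gamma=\sum_{l\ge0}Z^lee^TZ^l$ is nonnegative. Define
\[
h=(1+\Gamma)^{-1}e,\qquad g=(1+\Gamma)^{-1}d,\qquad\Delta=1-e\cdot h .
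\]
We use Cauchy's formula
\[
\det\Big[\frac1{1-s_at_b}\Big]=\frac{\prod_{a<b}(s_a-s_b)(t_a-t_b)}{\prod_{a,b}(1-s_at_b)}
\]
and the identity $\eta_{jk}=(z_k-z_j)/(1-z_jz_k)$. Expansion in principal minors gives $\det(1+\Gamma)=\tau_+$ and $\det(1+Z\Gamma Z)=\tau_-$. As $\Gamma-ee^T=Z\Gamma Z$, we have $\Delta=\tau_-/\tau_+>0$. Cramer's rule and the same expansion, now with $t_j=0$, give
\[
h_j=e_j\,\tau(\eta_{j1}X_1,\dots,\eta_{jn}X_n)/\tau_+ .
\]
So (\ref{sol}) says that $f=\Delta^{-1/2}K^{1/2}h$.

\emph{The equation.} We have $e'=Ke$ and $d'=Kd$. Comparing entries shows that
\[
\Gamma'=K\Gamma+\Gamma K=de^T+ed^T,\qquad[C,\Gamma]=de^T-ed^T,\qquad\Gamma''-[K^2,\Gamma]=2\Gamma'K .
\]
Differentiating $(1+\Gamma)h=e$ once and twice, we obtain
\begin{align*}
(1+\Gamma)(h'+Ch)&=2d-(\Gamma'+[C,\Gamma])h=2\Delta d,\\
(1+\Gamma)(h''-K^2h)&=-2\Gamma'(h'+Kh)=2\Delta'd-2(d\cdot h)'e .
\end{align*}
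Hence $h'+Ch=2\Delta g$ and $h''-K^2h=2\Delta'g-2(d\cdot h)'h$. The identity $\Gamma'=K\Gamma+\Gamma K$ also gives
\[
(e\cdot h)'=2h\cdot Kh,\qquad(d\cdot h)'=2g\cdot Kh .
\]
Since $h\cdot Kh=\Delta\rho$, the first relation is $\Delta'=-2\Delta\rho$. The second becomes
\[
(d\cdot h)'=\Delta^{-1}(h'+Ch)\cdot Kh=\tfrac12\rho'-\rho^2+r .
\]
Therefore
\[
f''=\Delta^{-1/2}K^{1/2}\big[h''+2\rho h'+(\rho'+\rho^2)h\big]=(K^2-2\rho C+3\rho^2-2r)f,
\]
which is (\ref{ode}). In the same way $\partial_{y_j}(e\cdot h)=-2\kappa_jh_j^2$, which is (\ref{dens}).

\emph{Decay.} The polynomials $\tau_\pm$ have positive coefficients, and the polynomial in the numerator of (\ref{sol}) does not contain $X_j$. Hence $|f_j|\le\mathrm{const}\,\sqrt{X_j}/(1+X_j)$. The bound persists when $\xi$ has a small imaginary part. So for every multi-index $\beta$,
\begin{equation}\label{bound}
|\partial_\xi^\beta f_j|\le C_\beta\,e^{-|\xi_j|}\qquad(\xi\in\R^n),
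\end{equation}
and $y\mapsto f(\cdot\,;y)$ is analytic with values in $H^2$.

\emph{Completeness.} Let $f$ be any profile. By Lemma \ref{range}, $q(c_j)\to\kappa_j^2>0$ at infinity, so $f$ decays exponentially. Then $f_j$ is a multiple of a Jost solution, and $\psi_j=e^{-\kappa_jx}f_j$ satisfies
\[
\psi_j(x)=\psi_j(-\infty)+\int_{-\infty}^x\frac{1-e^{-2\kappa_j(x-s)}}{2\kappa_j}\,\big(q(c_j)-\kappa_j^2\big)\psi_j\,ds
\]
with $\psi_j(-\infty)\ne0$. On bounded $\psi$, the integrand has Lipschitz constant $O(e^{2\kappa_ns})$. The limits $\psi_j(-\infty)$ thus determine $f$ near $-\infty$, and so everywhere. Formula (\ref{sol}) realizes each positive vector of limits exactly once.
\end{proof}

For $n=2$, let $\eta=\eta_{12}$ and $T(\xi)=\eta\cosh(\xi_1+\xi_2)+\cosh(\xi_1-\xi_2)$. The family of \cite{AG} then reduces to
\begin{equation}\label{two}
(f_1,f_2)=\sqrt{\frac{2\eta}{\varepsilon\,T(\xi+\frac\theta2)\,T(\xi-\frac\theta2)}}\;\big(\kappa_1\cosh\xi_2,\ -\kappa_2\sinh\xi_1\big).
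\end{equation}
Its symmetric member, labeled $\gamma_1=0$ in \cite{AG}, is $y_1=y_2$.

\subsection{Sum rules and individual charges}

\begin{proposition}\label{sum}
For all $y$, $Q=\omega\sum_j\theta_j$ and $E=\sum_jE_j$. If all the distances $|y_j-y_k|$ tend to infinity then, along a subsequence, each $f_j(\cdot+y_j)$ converges in $H^1$ to a single $Q$-ball.
\end{proposition}

\begin{proof}
We have $\rho=-\frac12(\log\Delta)'$, and $\Delta$ goes from $1$ to $\prod_jz_j^2$. This gives $Q$.

By (\ref{bound}), the functions $f_j(\cdot+y_j)$ form a precompact set in $H^1$, while the other components vanish locally in the limit. Each limit is thus zero or a single $Q$-ball. The value of $Q$ excludes zero.

Finally, $\overline E$ is constant on a connected family of critical points, and it is additive in this limit.
\end{proof}

The individual charges are not constant. Their variation is measured by the matrix
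\[
B_{jk}(y)=\frac{\partial Q_j}{\partial y_k}=2\omega\int f_j\,\partial_{y_k}f_j\,dx .
\]

\begin{proposition}\label{charges}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] $B$ has rank $n-1$ outside a proper analytic subset of $\R^n$.
\item[(b)] For $n=2$, $B_{12}$ has the sign of $y_2-y_1$, and its zero at $y_1=y_2$ is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{dens}), $B$ is symmetric. Its rows sum to zero by translation invariance. Put $\delta_j=\theta_j/2\kappa_j$. Since $\theta/\sinh\theta$ is decreasing, $\delta_1<\dots<\delta_n$. Replacing $\tau$ by $\tau_\pm$ amounts to replacing $y$ by $y\mp\delta$. So for $j<k$,
\begin{equation}\label{BH}
B_{jk}=\omega\big[H_{jk}(y-\delta)-H_{jk}(y+\delta)\big],\qquad H_{jk}=-\frac12\int\partial_{y_j}\partial_{y_k}\log\tau\,dx .
\end{equation}
Write $\tau=A_0+A_1X_j+A_2X_k+A_3X_jX_k$. The $A_i$ are positive, with uniformly bounded ratios, and
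\begin{equation}\label{Hint}
H_{jk}=2\kappa_j\kappa_k\int\frac{(A_1A_2-A_0A_3)X_jX_k}{\tau^2}\,dx .
\end{equation}

(a) Let all the gaps $y_{l+1}-y_l$ tend to $+\infty$, with $x-y_j$ fixed. Then $X_l\to\infty$ for $l<j$ and $X_l\to0$ for $l>j$. Hence
\[
\frac{A_1A_2-A_0A_3}{\tau^2}\longrightarrow\frac{pp'(1-\eta_{jk}^2)}{(1+pX_j)^2}>0,\qquad p=\prod_{l<j}\eta_{lj}^2,\quad p'=\prod_{l<j}\eta_{lk}^2 .
\]
The integrand in (\ref{Hint}) is $O(X_jX_k/(1+X_j)^2)$, and $\kappa_k<\kappa_j$. Dominated convergence gives
\[
H_{jk}\sim C_{jk}\,e^{-2\kappa_k(y_k-y_j)},\qquad C_{jk}>0 .
\]
By (\ref{BH}), all the $B_{jk}$ with $j<k$ are positive for large gaps. The identity $a\cdot Ba=-\sum_{j<k}B_{jk}(a_j-a_k)^2$ shows that the rank is then $n-1$. Analyticity in $y$ completes the proof.

(b) Here (\ref{Hint}) reads
\[
H_{12}=\tfrac12\kappa_1\kappa_2(1-\eta^2)\int T^{-2}dx .
\]
This is an even analytic function $H(s)$ of $s=y_2-y_1$, and it is not constant by (a). As $T$ is a sum of exponentials, $T^{-2}$ is log-concave in $(x,y)$. Integrating a log-concave function in one variable preserves log-concavity \cite{Pre}, so $H$ is log-concave. If $H'(s_0)=0$ for some $s_0>0$, then $H$ would be constant on $[0,s_0]$, which is impossible. So $H'<0$ on $(0,\infty)$. Both claims follow from
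\[
B_{12}=\omega\big[H(s-\delta_2+\delta_1)-H(s+\delta_2-\delta_1)\big].\qedhere
\]
\end{proof}

\section{Stability analysis of the composite $Q$-balls}

In the rotating frame $\Psi=e^{-i\omega t}\Phi$ the field equation is
\begin{equation}\label{pde}
\ddot\Psi+2i\omega\dot\Psi+\overline E{}'(\Psi)=0 .
\end{equation}
It is locally well posed for $(\Psi,\dot\Psi)$ in $\cX=H^1\times L^2$, and $(f,0)$ is an equilibrium. We write $\langle\cdot,\cdot\rangle$ for the real $L^2$ product.

The Hessian $\cH=\overline E{}''(f)$ acts as $\cH_+$ on real perturbations and as $\cH_-$ on imaginary ones. Here $\cH_+$ is the linearization of (\ref{ode}), which is the operator studied in \cite{AG}, and $\cH_-=\diag(-\partial_x^2+q(c_j))$. Both have essential spectrum $[\kappa_n^2,\infty)$. We denote by $\ind$ the number of negative eigenvalues, and by $\hat f_j$ the vector whose only nonzero component is $f_j$.

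\subsection{The spectrum of the Hessian}

\begin{theorem}\label{morse}
For all $y$, the $\partial_{y_j}f$ form a basis of $\ker\cH_+$, the $\hat f_j$ form a basis of $\ker\cH_-$, and
\[
\ind\cH_+=\tfrac12n(n+1),\qquad\ind\cH_-=\tfrac12n(n-1).
\]
\end{theorem}

\begin{proof}
The solutions of $\cH_\pm u=0$ that decay at $-\infty$ form a space of dimension $n$. The listed functions lie in the kernels, and they are independent by their behavior at $-\infty$. So the kernels have constant dimension, and the indices do not depend on $y$.

We compute the indices in the limit of Proposition \ref{sum}. When potential wells move infinitely far apart, the eigenvalues below the essential spectrum converge, with multiplicity, to those of the separate wells. This standard fact follows from the min--max principle, with cut-off eigenfunctions for the upper bounds and the IMS localization formula \cite{CFKS} for the lower bounds.

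At the $k$-th single $Q$-ball both operators are diagonal. The $k$-th entry of $\cH_+$ has the zero mode $f_k'$, with one node. That of $\cH_-$ has the zero mode $f_k$, with no node.

For $j\ne k$, both $j$-th entries equal $-\partial_x^2+q(c_j)$. Take (\ref{sol}) with the two components $j,k$, rescale $f_j$, and let $y_j\to+\infty$. This produces the zero-energy solution
\[
\frac{e^{\kappa_jx}\,(1+\eta_{jk}X_k)}{\sqrt{(1+e^{\theta_k}X_k)(1+e^{-\theta_k}X_k)}} .
\]
It decays at $-\infty$ and grows at $+\infty$. It has one node if $j>k$ and none if $j<k$. By Sturm's theorem the entry is invertible, with one negative eigenvalue if $j>k$ and none otherwise.

The wells thus supply $n$ zero eigenvalues to each operator, and these are accounted for by the exact kernels. They supply $n+\binom n2$ negative eigenvalues to $\cH_+$ and $\binom n2$ to $\cH_-$.
\end{proof}

It was suggested in \cite{AG} that unequal frequencies set the constituents in motion. There are nevertheless stationary solutions with unequal frequencies.

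\begin{corollary}\label{unequal}
The profile $f(\cdot\,;0)$ continues to solutions $\phi_j=e^{i\omega_jt}f_j(x)$ for all $(\omega_1,\dots,\omega_n)$ near $(\omega,\dots,\omega)$.
\end{corollary}

\begin{proof}
We have
\[
\tau=\sum_J\prod_{j\in J}e^{2\xi_j}\prod_{j\in J,\,k\notin J}|\eta_{jk}|^{-1}.
\]
Replacing $J$ by its complement shows that $e^{-\sum\xi_j}\tau$ is even in $\xi$. By (\ref{dens}) and analyticity, $f_j(-x;-y)=\pm f_j(x;y)$, with a sign depending only on $j$. So at $y=0$ each $f_j$ has a definite parity, and each $\partial_{y_k}f_j$ has the opposite one. By Theorem \ref{morse}, $\cH_+$ is invertible on functions with the parities of $f$. The implicit function theorem applies in that space.
\end{proof}

\subsection{Growing modes and nonlinear instability}

Let $\mathcal O\subset\cX$ be the orbit of $(f,0)$ under translations and phase rotations. The $Q$-ball is \emph{orbitally unstable} if data arbitrarily close to $(f,0)$ produce solutions that leave a fixed neighborhood of $\mathcal O$.

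Call a solution of (\ref{pde}) \emph{escaping} if it is not constant and tends to $(f,0)$ in $\cX$ as $t\to-\infty$. The set $\mathcal O$ is closed and consists of equilibria, so an escaping solution never meets it. Its values at very negative times, used as initial data, therefore prove orbital instability. These data have the same energy and charges as the $Q$-ball.

If $B=0$, then $\ker\cH_+\perp\ker\cH_-$, and we can define the symmetric matrices
\[
M_{jk}=\langle\partial_{y_j}f,(1+4\omega^2\cH_-^{-1})\partial_{y_k}f\rangle,\qquad
I_{jk}=\langle\hat f_j,(1+4\omega^2\cH_+^{-1})\hat f_k\rangle .
\]
The inverses are taken on the complements of the kernels. We call the $Q$-ball \emph{marginal} if
\[
B=0,\qquad M\ge0\ge I,\qquad\det M\,\det I=0 .
\]

The profile and the operators $\cH_\pm$ depend only on $(c,\varepsilon,y)$. Fix these and let $\omega$ vary, with $\nu=\omega^2-\varepsilon^2$. The matrices $\omega^{-2}M$ and $\omega^{-2}I$ are then strictly decreasing. So the lowest eigenvalue of $M$ and the highest eigenvalue of $I$ each vanish at most once. Hence \emph{each profile is marginal for at most two frequencies}. By Proposition \ref{charges}, this can happen only for a null set of $y$, and for $n=2$ only at $y_1=y_2$.

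\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] The linearization of (\ref{pde}) has at least $\rank B$ independent modes $e^{\lambda t}\chi(x)$ with $\lambda>0$. In particular it has at least $n-1$ for generic $y$. For $n=2$ it has at least one whenever $y_1\ne y_2$.
\item[(ii)] Every composite $Q$-ball that is not marginal has an escaping solution, and so is orbitally unstable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
The function $e^{\lambda t}(u+iv)$ solves the linearized equation exactly when $(u,v)$ lies in the kernel of the self-adjoint operator
\[
S(\lambda)=\begin{pmatrix}\cH_++\lambda^2&-2\omega\lambda\\-2\omega\lambda&-\cH_--\lambda^2\end{pmatrix}.
\]
Let $\mathcal N_\pm$ be the nonpositive spectral subspace of $\cH_\pm$, and let $\mathcal N=\mathcal N_+\oplus\mathcal N_-$. On $\mathcal N^\perp$ we have, for some $c>0$,
\[
\langle S(\lambda)(u,v),(u,-v)\rangle\ge(c+\lambda^2)\|(u,v)\|^2 .
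\]
So the compression of $S(\lambda)$ to $\mathcal N^\perp$ has an inverse of norm at most $(c+\lambda^2)^{-1}$. The blocks between $\mathcal N$ and $\mathcal N^\perp$ are $O(\lambda)$. The Schur complement on $\mathcal N$ is therefore a finite symmetric matrix $\Sigma(\lambda)$, continuous in $\lambda\ge0$. It differs from the compression of $S(\lambda)$ to $\mathcal N$ by $O(\lambda^2/(1+\lambda^2))$, and $\dim\ker\Sigma(\lambda)=\dim\ker S(\lambda)$.

For large $\lambda$, $\Sigma=\lambda^2\diag(1,-1)+O(\lambda)$ is invertible. By Theorem \ref{morse},
\begin{equation}\label{large}
\ind\Sigma(\lambda)=\dim\mathcal N_-=\ind\cH_-+n=\ind\cH_+ .
\end{equation}

At $\lambda=0$ the index of $\Sigma$ is also $\ind\cH_+$. Its kernel $\mathcal K$ consists of the pairs $(\sum a_k\partial_{y_k}f,\sum b_j\hat f_j)$. On $\mathcal K$, the quadratic form of $\Sigma'(0)$ is $-2\,b\cdot Ba$, which has $\rank B$ negative directions. Hence
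\[
\ind\Sigma(\lambda)\ge\ind\cH_++\rank B\qquad\text{for small }\lambda>0 .
\]
Comparing with (\ref{large}), at least $\rank B$ eigenvalues of $\Sigma(\lambda)$ vanish somewhere in $(0,\infty)$. The last two assertions follow from Proposition \ref{charges}.
\end{proof}

For (ii) we need a way to construct escaping solutions that grow like a power of time. The linearization may have eigenvalues of negative energy embedded in its continuous spectrum, so we avoid estimates of the linear flow. The next lemma uses the resolvent only on the real half-line.

\begin{lemma}\label{asym}
Let $A$ be a closed operator on a Banach space $\mathcal Z$, with $\sup_{\lambda\ge0}\|(\lambda-A)^{-1}\|<\infty$. Fix an integer $k\ge1$. Give weight $1$ to $m\in\R^d$, and weight $k+1$ to $p\in\R^d$ and $\zeta\in\mathcal Z$. Consider the system
\begin{equation}\label{sys}
\dot m=p+R_1,\qquad\dot p=b(m)p+R_2,\qquad\dot\zeta=A\zeta+R_3 .
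\end{equation}
Assume that $b$ is a matrix of homogeneous polynomials of degree $k$, and that the $R_i(m,p,\zeta)$ are analytic near $0$. Assume also that the Taylor terms of $R_1,R_3$ have weight at least $k+2$, and those of $R_2$ at least $2k+2$.

If $m_0|t|^{-1/k}$, with $m_0\ne0$, solves $\ddot m=b(m)\dot m$ for $t<0$, then (\ref{sys}) has a solution that tends to $0$ as $t\to-\infty$, with $m\sim m_0|t|^{-1/k}$.
\end{lemma}

\begin{proof}
\emph{Formal solution.} Put $s=-t$ and look for
\[
m=\sum_{j\ge0}s^{-(1+j)/k}m_j,\qquad(p,\zeta)=\sum_{j\ge0}s^{-1-(1+j)/k}(p_j,\zeta_j).
\]
We take $p_0=m_0/k$ and $\zeta_0=0$, and the later coefficients are polynomials in $\log s$. At order $j\ge1$, the first two equations give a linear differential equation for $(m_j,p_j)$ in the variable $\log s$. Its coefficients are constant, and its source is a polynomial determined by earlier terms. Such an equation always has a polynomial solution. The third equation gives $A\zeta_j$ in terms of earlier terms, and $A$ is invertible. Let $W_J$ be the sum of the terms with $j\le J$.

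\emph{Majorants.} We work with Laplace transforms and their majorants,
\[
G(t)=\int_0^\infty e^{\lambda t}\widehat G(\lambda)\,d\lambda,\qquad G^\sharp(s)=\int_0^\infty e^{-\lambda s}\|\widehat G(\lambda)\|\,d\lambda .
\]
Products correspond to convolutions, so $(G_1G_2)^\sharp\le G_1^\sharp G_2^\sharp$. The same holds for bounded multilinear maps, up to their norms. Define $\partial_t^{-1}$ and $(\partial_t-A)^{-1}$ by the multipliers $\lambda^{-1}$ and $(\lambda-A)^{-1}$. Then
\begin{equation}\label{inv}
(\partial_t^{-1}G)^\sharp(s)=\int_s^\infty G^\sharp,\qquad\big((\partial_t-A)^{-1}G\big)^\sharp\le CG^\sharp .
\end{equation}
For $\gamma>0$, the function $s^{-\gamma}$ is the transform of a positive multiple of $\lambda^{\gamma-1}$, so it is its own majorant. Differentiating in $\gamma$ shows that $s^{-\gamma}\log^is$ has majorant $O(s^{-\gamma}\log^is)$ for large $s$.

It follows that $W_J$ satisfies
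\begin{equation}\label{size}
m^\sharp\le Cs^{-1/k},\qquad p^\sharp+\zeta^\sharp\le Cs^{-1-1/k}
\end{equation}
for $s$ large depending on $J$, with $C$ independent of $J$. Moreover, for any $L$, the error of $W_J$ in (\ref{sys}) has majorant $O(s^{-L-3})$ once $J$ is large. To see this, split each $R_i$ into a Taylor polynomial, in which the low orders cancel, and a tail, which is estimated by (\ref{size}).

\emph{Correction.} Take $L\ge2$. We seek a correction $(\tilde m,\tilde p,\tilde\zeta)$ to $W_J$ in the unit ball of the complete norm
\[
\sup_{s\ge s_0}\big(s^L\tilde m^\sharp+s^{L+1}\tilde p^\sharp+s^{L+1}\tilde\zeta^\sharp\big).
\]
The corrected functions still satisfy (\ref{size}), after increasing $C$. Let two corrections be at distance $\delta$, and let $R$ be an analytic map whose terms have weight at least $\ell$. The two values of $R$ then differ by a function with majorant at most $C\delta s^{-L+(1-\ell)/k}$.

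For $p+R_1$, $b(m)p+R_2$ and $R_3$, the powers of $s$ are respectively
\[
s^{-L-1},\qquad s^{-L-2},\qquad s^{-L-1-1/k}.
\]
Invert $\partial_t$ in the first two equations and $\partial_t-A$ in the third. By (\ref{inv}), the resulting map has Lipschitz constant at most $C(L^{-1}+s_0^{-1/k})$, where $C$ is independent of $L$ and $J$. It sends $0$ to an element of norm $O(1/s_0)$. Choosing $L$, then $J$, then $s_0$ large makes it a contraction of the ball.

For $s>s_0$ we may differentiate under the Laplace integrals. So the fixed point gives a classical solution, with $\zeta$ in the domain of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The linearized generator on $\cX$ is
\[
A(\chi,\pi)=(\pi,-\cH\chi-2i\omega\pi).
\]
It generates a strongly continuous group. For real $\lambda$, the operator $\lambda-A$ is a compact perturbation of an invertible one. It is therefore Fredholm of index zero, and invertible unless $\ker S(\lambda)\ne0$.

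\emph{Step 1: the case of a positive eigenvalue.} Let $\lambda$ be the largest positive eigenvalue, and let $W_1$ be a small eigenvector. The deviation $W$ from $(f,0)$ solves $\dot W=AW+P(W)$, where $P$ is a polynomial on $\cX$ without constant or linear terms. Put $W=\sum_{j\ge1}e^{j\lambda t}W_j$. For $j\ge2$ the equation reads
\[
W_j=(j\lambda-A)^{-1}[P(W)]_j,
\]
where $[\,\cdot\,]_j$ is the coefficient of $e^{j\lambda t}$. These resolvents are uniformly bounded, so this defines a contraction in the norm $\sum_{j\ge2}\|W_j\|$. We obtain an escaping solution for $t<0$.

\emph{Step 2: signs of $M$ and $I$.} From now on suppose that $A$ has no positive eigenvalue. Then $B=0$ by (i), and (\ref{large}) holds for all $\lambda>0$. For small $\lambda$, the Schur complement of $S(\lambda)$ on $\mathcal K$ is
\[
\lambda^2\left[\begin{pmatrix}1&0\\0&-1\end{pmatrix}-4\omega^2\begin{pmatrix}-\cH_-^{-1}&0\\0&\cH_+^{-1}\end{pmatrix}\right]_{\mathcal K}+O(\lambda^3)
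=\lambda^2\begin{pmatrix}M&0\\0&-I\end{pmatrix}+O(\lambda^3).
\]
It is also the Schur complement of $\Sigma(\lambda)$ on $\mathcal K$. By additivity of inertia, its index is $\ind\Sigma(\lambda)-\ind\cH_+=0$. Hence $M\ge0\ge I$. As the $Q$-ball is not marginal, $M>0>I$.

\emph{Step 3: coordinates.} Write the given profile as $f(\cdot\,;y^0)$. For $m=(y,\alpha)\in\R^{2n}$ put
\[
F(m)=\big(e^{i\alpha_j}f_j(\cdot\,;y^0+y)\big)_{j=1}^n,\qquad F_a=\partial F/\partial m^a .
\]
Repeated indices $a,b$ are summed. The generator $A$ is skew with respect to the form
\[
\Omega\big((\chi,\pi),(\tilde\chi,\tilde\pi)\big)=\langle\pi+2i\omega\chi,\tilde\chi\rangle-\langle\chi,\tilde\pi\rangle .
\]
The vectors $k_a=(F_a(0),0)$ span $\ker A$. Since $B(y^0)=0$, we can set
\[
l_a=\big(-2\omega\cH^{-1}iF_a(0),\,F_a(0)\big).
\]
Then $Al_a=k_a$, $\Omega(k_a,k_b)=0$ and $\Omega(l_b,k_a)=g_{ab}$, where $g=\diag(M,I)$.

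So $\Omega$ is nondegenerate on the span of the $k_a$ and $l_a$, and its $\Omega$-complement $\mathcal Z$ is invariant under $A$. On $\mathcal Z$ the operator $A$ is injective and of index zero, hence invertible. It has no positive spectrum and generates a group. It therefore satisfies the resolvent hypothesis of Lemma \ref{asym}.

By the inverse function theorem, each state near $(f,0)$ can be written uniquely as $(F(m),0)+w$, with $m$ small and $w=(\chi,\pi)=\beta^al_a+\zeta$, $\zeta\in\mathcal Z$. We replace $\beta$ by the coordinate $p$ defined by
\[
g_{ab}p^b=\langle\pi+2i\omega\chi,F_a(m)\rangle .
\]
Then $p=\beta+O(|m|\|w\|)$. As each $F(m)$ is an equilibrium, (\ref{pde}) becomes
\[
\dot m^a(F_a(m),0)+\dot w=Aw+O(|m|\|w\|+\|w\|^2),
\]
with an analytic remainder in $\cX$. Its components along the $k_a$ and along $\mathcal Z$ give
\[
\dot m=p+R_1,\qquad\dot\zeta=A\zeta+R_3,\qquad R_1,R_3=O(|m|\|w\|+\|w\|^2).
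\]
For $p$, we use $\dot\chi=\pi-F_b\dot m^b$ and $\dot\pi=-2i\omega\pi-\overline E{}'(F+\chi)$ to find
\[
g_{ab}\dot p^b=-2\omega\langle iF_b,F_a\rangle\dot m^b-\langle\overline E{}'(F+\chi),F_a\rangle+\langle\pi+2i\omega\chi,\partial_bF_a\rangle\dot m^b .
\]
The last two terms are $O(\|w\|^2)$, because $\overline E{}'(F)=0$ and $\overline E{}''(F)F_a=0$ for every $m$. Writing $p=(p_y,p_\alpha)$, we conclude that
\begin{equation}\label{red}
M\dot p_y=B(y^0+y)^T\dot\alpha+O(\|w\|^2),\qquad I\dot p_\alpha=-B(y^0+y)\dot y+O(\|w\|^2).
\end{equation}

\emph{Step 4: the leading motion.} The vector of charges $(Q_1,\dots,Q_n)$ is analytic in $y$, and it is not constant by Proposition \ref{charges}. Let $G(y)$ be the lowest nonzero homogeneous term of its increment at $y^0$. Since $B(y^0)=0$, the degree of $G$ is $k+1$ for some $k\ge1$.

By (\ref{red}), our system has the form (\ref{sys}). Its truncation $\ddot m=b(m)\dot m$ is
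\[
M\ddot y=DG(y)^T\dot\alpha,\qquad I\ddot\alpha=-DG(y)\dot y .
\]
The second equation holds if $\dot\alpha=-I^{-1}G(y)$. The first then becomes
\[
M\ddot y=\nabla V(y),\qquad V=-\tfrac12\,G\cdot I^{-1}G .
\]
As $I<0$, $V$ is a nonnegative, nonzero form of degree $2k+2$. Let $y_*$ maximize $V$ on the ellipsoid $y\cdot My=1$. Then $\nabla V(y_*)=\Lambda My_*$, with $\Lambda=(2k+2)V(y_*)>0$. So the truncation has the solution
\[
y=\varrho\,y_*|t|^{-1/k},\qquad\alpha=-k\,I^{-1}G(\varrho y_*)\,|t|^{-1/k},\qquad\varrho^{2k}=\frac{k+1}{k^2\Lambda}.
\]
Lemma \ref{asym} now provides an escaping solution.
\end{proof}

For the symmetric member of (\ref{two}), Proposition \ref{charges}(b) gives $k=1$. So if this $Q$-ball is not marginal, it either has a growing mode or has an escaping solution along which $y_2-y_1$ departs from zero like $1/|t|$.

\section{Conclusions and further comments}

The composite $Q$-balls of \cite{AG} are the two-component case of a family that exists for any number of fields. Formula (\ref{sol}) gives every $Q$-ball of the model with a common frequency. The energy and the total charge do not depend on the positions of the constituents, but the individual charges do. Where they vary to first order, there are growing modes. Where they do not, their higher-order variation still destabilizes the solution, outside the marginal case.

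Three questions remain open. First, we have not decided the marginal case, nor shown that it occurs. In the model of \cite{AG} it can affect only the symmetric member, at no more than two frequencies for each choice of $a$, $\sigma$ and $b^2-\omega^2$. Second, Corollary \ref{unequal} is local, and we do not classify the solutions with unequal frequencies. Third, the escaping solutions describe only the onset of the decay, and do not identify its final state.

\end{document}
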